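\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\out}{\mathrm{out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Local outliers are global outliers: significance for districtings without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Markov chain tests can show, without any mixing assumption, that a districting is extreme among the districtings near it. They do not say how extreme it is among all districtings. We prove that for the population-balanced spanning tree distribution on a square grid, these two questions have the same answer on the exponential scale, however large the number $k$ of districts. Freeze the districts that cross a coarse system of lines. For all but an exponentially small fraction of plans, the resulting local $p$-value agrees with the global $p$-value up to a factor $e^{\varepsilon k}$, a shift of $\varepsilon k$ seats, and an additive $e^{-k/\varepsilon}$. The proof also gives an algorithm that certifies the global $p$-value to this accuracy in time polynomial in $k$ and quasi-polynomial in the size of a district.
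\end{abstract}
\maketitle

\section{Motivation}

The basic question in the statistical study of gerrymandering is how often a neutrally drawn plan would be as partisan as the enacted one. This probability is the \emph{global} $p$-value. Estimating it directly calls for a sampler, and the Markov chains used in practice are not known to mix.

The tests of Besag and Clifford \cite{BC} and of Chikina, Frieze and Pegden \cite{CFP} avoid the difficulty by comparing a plan only with plans reached from it. Chikina, Frieze, Mattingly and Pegden \cite{CFMP} attached an effect size to such tests. They also showed that much smaller $p$-values are available when the law divides a state into county clusters that are districted separately.

These tests are always valid, but they measure something local. Whether a local outlier is a global one has been debated \cite{CR,reply}, and the power of the tests has been studied by simulation \cite{power}. For a general chain no implication can hold, since the part of the space that the chain explores may look nothing like the rest.

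Districtings, however, live in the plane. We show that in the standard grid model this forces an approximate product structure, even when no law imposes one. Consequently a test that never leaves a tiny part of the space finds the global answer.

\section{Introduction}

Let $G$ be the $n\times n$ grid, let $N=n^2$, let $k$ be the number of districts, and put $m=N/k$. One integer $\lambda\ge2$ will bound the parameters of the model and set the accuracy. Each vertex has a population in $[1,\lambda]$, and $P=\pop(G)/k$. Fix a tolerance $\delta\in[1/\lambda,1/2]$. A \emph{district} is a connected vertex set $D$ with $|\pop(D)-P|\le\delta P$, and a \emph{plan} is a partition $\sigma$ of $G$ into $k$ districts. The null distribution is
\[
\pi(\sigma)=\frac1Z\prod_{D\in\sigma}\tau(D)e^{-J(D)},
\]
where $\tau(D)$ counts the spanning trees of $D$ and $J(D)\in[0,\lambda]$ is an arbitrary score. For $J=0$ this is the balanced spanning tree distribution \cite{DDS,CDRR}. The score can be used to penalize split counties, for example.

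Each district also has an arbitrary label $\omega(D)\in[0,1]$, and $\omega(\sigma)=\sum_{D\in\sigma}\omega(D)$. The main example is the number of seats won by one party, for any voting data. Throughout, $C$ is a sufficiently large absolute constant and we assume that
\begin{equation}\label{e.range}
\log m\le\lambda\le m^{1/C}.
\end{equation}
There is no restriction on $k$. If the tolerance, the bounds on populations and scores, and an accuracy $\varepsilon$ are fixed, and $m$ is large, one may take $\lambda=\lceil\log m\rceil\geq1/\varepsilon$.

Consider the following procedure for evaluating a plan $\sigma_0$.

\smallskip
\noindent\textbf{Local Cluster Test}
\begin{enumerate}
\item Mark every $\lceil\lambda^{3C}\sqrt m\,\rceil$-th row and column of $G$.
\item Freeze the family $W$ of districts of $\sigma_0$ that meet a marked line.
\item Report $p_{\rm loc}(\sigma_0)=\pi\big(\omega(\sigma)\le\omega(\sigma_0)\mid W\subseteq\sigma\big)$.
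\end{enumerate}

What is left unfrozen falls into clusters with room for at most $\lambda^{7C}$ districts each. They are districted independently, subject only to the total number of districts. Resampling them is a reversible Markov chain that never changes $W$, and so never mixes. Our first theorem says that this costs essentially nothing.

\begin{theorem}\label{t.test}
The test is valid: $\pi(p_{\rm loc}\le\alpha)\le\alpha$ for all $\alpha$. Moreover, for all $\sigma_0$ outside a set of $\pi$-probability at most $e^{-\lambda k}$, we have with $t=\omega(\sigma_0)$ that
\[
e^{-k/\lambda}\,\pi\big(\omega\le t-\tfrac k\lambda\big)-e^{-\lambda k}
\le p_{\rm loc}(\sigma_0)\le
e^{k/\lambda}\,\pi\big(\omega\le t+\tfrac k\lambda\big)+e^{-\lambda k}.
\]
\end{theorem}

The upper bound is a guarantee of power: global outliers are detected, with essentially the right exponent. The lower bound says that an exponentially small local $p$-value is evidence about \emph{all} plans. The exceptional set does not depend on $\omega$. It is also far smaller than the tail events at issue. A mapmaker whose output has density at most $e^{\lambda k/2}$ with respect to $\pi$ lands in it with probability at most $e^{-\lambda k/2}$.

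The lines play no special role. Any small fraction of the districts may be frozen, even if an adversary chooses them.

\begin{theorem}\label{t.freeze}
For all $\sigma_0$ outside a set of $\pi$-probability at most $e^{-\lambda k}$, the following holds for every $W\subseteq\sigma_0$ with $|W|\le k/\lambda^C$. Writing $\pi_W=\pi(\,\cdot\mid W\subseteq\sigma)$, we have for all $t$ that
\[
\pi_W(\omega\le t)\le e^{k/\lambda}\,\pi\big(\omega\le t+\tfrac k\lambda\big)+e^{-\lambda k},
\]
and the same inequality holds with $\pi$ and $\pi_W$ exchanged.
\end{theorem}

Finally, the global $p$-value can be computed to the same accuracy, with no exceptional set. We count arithmetic operations and evaluations of $J$ and $\omega$ as single steps.

\begin{theorem}\label{t.alg}
For $0<\alpha\le1/2$, a randomized algorithm with expected running time $k^{C}\exp(\lambda^C)\log(1/\alpha)$ outputs a function $\hat p$ such that, with probability at least $1-\alpha$,
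\[
\pi(\omega\le t)\le\hat p(t)\le e^{k/\lambda}\,\pi\big(\omega\le t+\tfrac k\lambda\big)+e^{-\lambda k}\qquad\text{for all }t.
\]
\end{theorem}

The closest earlier result is due to Cannon, Pegden and Tucker-Foltz \cite{CPT}. Settling a conjecture of Charikar, Liu, Liu and Vuong \cite{CLLV}, they sample balanced grid partitions in polynomial time for each \emph{fixed} $k$. The cost of that approach is at least exponential in $k$, and the recent account in \cite{BUD} records no mixing bound for the balanced chains used instead. Theorem \ref{t.alg} asks for less than a sample, but its cost is polynomial in $k$.

Several ideas below have precedents. Freezing a separating set is Besag's coding method \cite{Besag}. That boundary conditions do not affect the free energy is classical for short-range spin systems \cite{Georgii}, and Goldberg, Jerrum and McQuillan \cite{GJM} approximate $\log Z$ for planar two-spin systems by cutting the graph into pieces. Lemma \ref{l.excess} is in the spirit of the crossing estimates of \cite{ABNW}, and comparing weights by counting edge changes appears in \cite{CPT}.

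The difficulty in our setting is that connectivity and balance are hard constraints on large sets with fractal boundaries, and we can afford an error of only $\varepsilon$ per \emph{district}. The main step is Lemma \ref{l.repair}, which glues independent partial districtings into a legal plan by changing far fewer than $k$ edges. Sections \ref{s.back} and \ref{s.typical} develop the tools, Section \ref{s.product} establishes the product structure, and Section \ref{s.global} deduces the theorems.

\section{Proof background}\label{s.back}

Distances are in the sup norm, and $O(\cdot)$, $\Omega(\cdot)$ hide absolute constants. With $c_0$ a small absolute constant, $C_1$ a large integer, and $C=100C_1$, set
\[
K=\lambda^{C_1},\qquad \ell=\lceil\sqrt m\,\rceil,\qquad s=\lfloor\sqrt m/\lambda^2\rfloor,\qquad g=c_0s.
\]
We write $x\lesssim y$ if $x\le\lambda^{O(1)}y$, with an exponent that does not depend on $C_1$. Any fixed positive power of $K$ therefore beats the factor hidden by $\lesssim$. By \eqref{e.range}, $m\ge K^{100}$, $\log K\le\lambda$, and $\lambda$ is as large as we wish.

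A district has between $m/2\lambda$ and $2\lambda m$ vertices, and at most $2k$ districts can be disjoint. A set of diameter $O(s)$ has population at most $\delta P/10$, so it is never a district.

\subsection{Rooted forests}
For a subgraph $H$ of $G$, let $\hat H$ be obtained by joining every vertex to a new vertex $\dagger$ by an edge of weight $1/m$. Spanning trees of $\hat H$ are rooted spanning forests $F$ of $H$, with weight $1/m$ per root. Their total weight is $\Phi(H)=\det(\Delta_H+1/m)$, where $\Delta_H$ is the Laplacian. Write $\Pr_H$ for the corresponding probability measure. The \emph{walk} on $H$ is the random walk on $\hat H$, killed on reaching $\dagger$.

We use Wilson's algorithm \cite{Wilson}, which builds the tree from loop-erased walks started in any order, and two further standard facts \cite{FM,LP}.
\begin{enumerate}[(F1)]
\item Given the status of all edges outside a set $E'$, the part of the tree in $E'$ is a random spanning tree of the graph formed by $E'$, with some of the vertices that meet other edges identified. Identifying more vertices makes a random spanning tree stochastically smaller.
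\item An \emph{octant} at $v$ is $v+\{(x,y):0\le y\le x\le\ell/4\}$, or its image under a lattice symmetry fixing $v$. If $H$ contains an octant at $v$, the resistance between $v$ and $\dagger$ is $O(\lambda)$. Hence the walk visits $v$ only $O(\lambda)$ times in expectation, and $v$ is a root with probability $O(\lambda/m)$.
\end{enumerate}
For (F2), send a unit flow along a nearly straight path to a uniformly random vertex of the octant, and then to $\dagger$. Its energy is $O(\log m)$. Note that $G$ contains an octant at every vertex.

Let $W$ be a family of disjoint districts, $H=G-\bigcup W$, and $\Phi_W=\Phi(H)$. Define
\[
Z_W(t)=\sum_{\sigma\supseteq W,\ \omega(\sigma)\le t}\ \prod_{D\in\sigma\setminus W}\tau(D)e^{-J(D)},\qquad Z_W=Z_W(k).
\]
For a district $T$ put $w(T)=me^{-J(T)}/|T|\le2\lambda$. Choosing a spanning tree and a root in each district gives
\begin{equation}\label{e.dict}
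Z_W(t)=\Phi_W\,\E_H\Big[\prod_{T\in F}w(T)\,;\ F\text{ completes }W\text{ to a plan with }\omega\le t\Big].
\end{equation}

\begin{lemma}\label{l.order}
Let $S\subseteq U\subseteq V(H)$ with $|S|\le m$, and suppose $H$ contains an octant at each vertex of $S$. Let $\kappa$ be the effective conductance in $H$ between $S$ and $V(H)\setminus U$. Then $S$ has an ordering $v_1,v_2,\dots$ with $\sum_iq_i=O(\lambda^2\kappa)$, where $q_i$ is the probability that the walk from $v_i$ reaches $V(H)\setminus U$ before it is killed or hits $\{v_1,\dots,v_{i-1}\}$.
\end{lemma}
\begin{proof}
For $S'\subseteq S$, sum over $v\in S'$ the probability of reaching $V(H)\setminus U$ before returning to $S'$. The sum is at most $\kappa$, so some $v$ contributes at most $\kappa/|S'|$. By (F2) and a decomposition at the last visit to $v$, the walk from this $v$ escapes before hitting $S'\setminus\{v\}$ with probability $O(\lambda\kappa/|S'|)$. Place $v$ last among $S'$ and repeat with $S'\setminus\{v\}$. This gives $q_i=O(\lambda\kappa/i)$.
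\end{proof}

\subsection{Cutting a forest into small pieces}
For each power of two $r\le\sqrt m$, tile $G$ by $r\times r$ \emph{boxes}, truncated at the boundary. Let $B^+$ be the set of vertices within distance $r$ of the box $B$. We consider only boxes for which no vertex of $B^+$ is in or adjacent to a district of $W$. Let $Y(B)$ be the number of components of $F[B^+]$ that meet $B$ and contain no root, and put
\[
\ex(F)=\sum_{B:\ Y(B)>\lambda^3}Y(B)^2,
\]
where the sum is over boxes of all sizes.

\begin{lemma}\label{l.excess}
For all $x>0$ we have $\Pr_H(\ex(F)>xk)\le\exp(k-xk/\lambda^4)$.
\end{lemma}
\begin{proof}
We first show that for $j>\lambda^3$, whatever the status of the edges not meeting $B^+$,
\begin{equation}\label{e.gauss}
\Pr(Y(B)\ge j)\le\exp(-\Omega(j^2/\lambda^2)).
\end{equation}
A component counted by $Y(B)$ has an edge leaving $B^+$. So it meets each \emph{level} $\{v:\operatorname{dist}(v,B)=i\}$, $1\le i\le r$, and we may assume $j=O(r)$. Put $\nu=\lfloor cj/\lambda^2\rfloor$ for a small constant $c$, and take $\nu$ disjoint bands of $\lfloor r/\nu\rfloor$ consecutive levels. For a band $U$ with middle level $S$, let $Y_U$ count the rootless components of $F[U]$ that meet $S$. Then $Y(B)\le Y_U$. A piecewise linear function of the level shows that the conductance between $S$ and the complement of $U$ is $O(\nu)$.

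Since $Y_U$ is a decreasing function of the tree, (F1) lets us bound it after identifying everything outside $U$ with $\dagger$. Run Wilson's algorithm from $S$ in the order of Lemma \ref{l.order}. A new rootless component appears only if a walk leaves $U$ before being killed or hitting an earlier starting point. So $Y_U$ is dominated by a sum of independent indicators with total mean $O(\lambda^2\nu)$. Hence $\E e^{Y_U}\le e^{O(\lambda^2\nu)}$, given the edges not meeting $U$. Multiplying over the bands gives $\Pr(Y(B)\ge j)\le e^{-\nu j+O(\lambda^2\nu^2)}\le e^{-\nu j/2}$, which is \eqref{e.gauss}.

It follows that, for a small constant $c'$, the conditional expectation of $\exp(c'\lambda^{-2}Y(B)^2\mathbf 1_{Y(B)>\lambda^3})$ is at most $1+1/m$. The boxes fall into at most $9\lambda$ classes, within each of which the sets $B^+$ are disjoint. The product over one class has expectation at most $(1+1/m)^N\le e^k$. H\"older's inequality gives $\E\exp(\ex(F)/\lambda^4)\le e^k$.
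\end{proof}

Call $F$ \emph{regular} if $\ex(F)\le\lambda^{17}k$. This fails with probability at most $e^{-\lambda^{12}k}$.

When some grid edges of $F$ are deleted, we call the remaining components \emph{shards}. A \emph{request} is a ball of radius $\gamma\in[1,\sqrt m]$. It is \emph{met} if, for every $v$ in the ball, all vertices of the shard of $v$ are at distance less than $\gamma$ from $v$. Further deletions preserve this. Our requests will always be far from $W$.

\begin{lemma}\label{l.cut}
Any $q$ requests can be met by deleting $O(\lambda^3q+\sqrt{q\ex(F)})$ edges. For regular $F$ this is $\lesssim q+\sqrt{qk}$.
\end{lemma}
\begin{proof}
If $\gamma<4$, delete all edges meeting the ball. Otherwise take the box size $r\in(\gamma/8,\gamma/4]$. For each of the $O(1)$ boxes $B$ within distance $5r$ of the ball, delete the $Y(B)$ edges that lead from the components counted by $Y(B)$ towards their roots.

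Call the vertex of a shard closest to the root its \emph{top}. Every vertex of one of these boxes is now at distance less than $2r$ from the top of its shard. So for $v$ in the ball, any vertex of its shard within distance $5r$ of $v$ is at distance less than $4r$. By connectivity there are no others. Finally, sum $Y(B)$ over the $O(q)$ boxes used, applying Cauchy--Schwarz to the terms above $\lambda^3$.
\end{proof}

Boxes of the size used for requests of radius $g$ are \emph{base boxes}. We will also use the fact that for $k/m\le x\le2N$, the number of forests differing from a given one in at most $x$ edges is at most
\begin{equation}\label{e.count}
(2eN/x)^x\le e^{3\lambda x}.
\end{equation}

\section{Typical plans}\label{s.typical}

We will assemble districts from shards in two steps. A \emph{bead} is a connected union of shards of diameter $O(s)$. A \emph{chain} is a sequence of disjoint beads in which consecutive beads are adjacent.

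\begin{observation}\label{o.chain}
A chain of population $\Pi$ can be cut into $d$ districts whenever $|\Pi/d-P|\le\delta P/2$.
\end{observation}
Indeed, cut after each bead at which the running total first reaches a multiple of $\Pi/d$.

\begin{observation}\label{o.attach}
Suppose we have disjoint beads and a family $\mathcal S$ of further shards of diameter $O(s)$. Suppose each member of $\mathcal S$ is joined to a bead by a path of diameter $O(s)$ through members of $\mathcal S$. Then $\mathcal S$ can be distributed among the beads so that they remain beads.
\end{observation}
\begin{proof}
Tile the plane by squares of side a large multiple of $s$. Color them with four colors, so that paths starting in different squares of one color meet no common shard. Treat the colors in four rounds. Follow each path until it meets a bead, and give that bead the shards met on the way. Each round increases diameters by $O(s)$.
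\end{proof}

A \emph{wire} is a lattice walk such that the part between any two of its points within distance $2g$ has diameter $O(s)$. Suppose the shards it meets have diameter less than $2g$. Erasing loops from the sequence of shards it visits gives a chain that starts with the first of them. The erased loops have diameter $O(s)$, so Observation \ref{o.attach} adds the other shards on the wire to this chain.

\begin{lemma}\label{l.lower}
We have $Z\ge e^{-\lambda^9k}\Phi(G)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l.excess} and (F2), with $\Pr_G$-probability at least $1/2$ the forest has $\ex(F)\le\lambda^5k$ and $O(\lambda k)$ trees. Cover $G$ by $O(\lambda^4k)$ requests of radius $g$, and meet them with $O(\lambda^7k)$ deletions. Take a wire that sweeps back and forth along every $s$-th row. By Observation \ref{o.attach}, all shards can be put into its chain, which we cut into exactly $k$ districts.

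Adding edges between shards, we reach a forest whose trees form a plan and which differs from $F$ in $O(\lambda^7k)$ edges. The rootings of one forest have total weight $\prod_T|T|/m\le e^k$, and a plan has total score at most $\lambda k$. Now apply \eqref{e.count}.
\end{proof}

\begin{definition}
A family $W$ of disjoint districts is \emph{thin} if at most $N/K$ vertices lie within distance $K^{11}\ell$ of it. It is \emph{viable} if $Z_W\ge e^{-\lambda^{10}k}\Phi_W$.
\end{definition}

The empty family is thin and viable. We will prove the conclusion of Theorem \ref{t.freeze} for \emph{every} thin and viable $W$, so the exceptional plans come only from the next lemma.

\begin{lemma}\label{l.typical}
For all plans $\sigma$ outside a set of $\pi$-probability at most $e^{-\lambda k}$:
\begin{enumerate}[(a)]
\item every $W\subseteq\sigma$ is viable;
\item every $W\subseteq\sigma$ with $|W|\le k/K^{50}$ is thin;
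\item at most $k/\lambda^C$ districts of $\sigma$ meet the lines of the Local Cluster Test.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), summing over all subfamilies of the trees of $F$ that are districts gives
\[
\sum_W\Phi_W\prod_{D\in W}\tau(D)e^{-J(D)}=\Phi(G)\,\E_G\sum_{W\subseteq F}\prod_{T\in W}w(T)\le(1+2\lambda)^{2k}\Phi(G).
\]
By Lemma \ref{l.lower}, the expected number of non-viable subfamilies of $\sigma\sim\pi$ is at most $(1+2\lambda)^{2k}e^{\lambda^9k-\lambda^{10}k}$.

For (b) and (c), by \eqref{e.dict} and Lemma \ref{l.lower} we may discard events of $\Pr_G$-probability at most $e^{-\lambda^{12}k}$. In particular we may assume $F$ is regular. The lines can be covered by $\lesssim k/\lambda^{3C}$ requests of radius $g$. Once these are met, each district meeting a line contains a deleted edge. So Lemma \ref{l.cut} gives (c).

For (b) we may assume $k\ge K^{50}$. Let $r$ be the largest box size and $q=k/K^{24}$. A family meeting at most $q$ boxes of size $r$ is thin. Suppose $W$ meets more. It has at most $k/K^{50}$ roots, so it contains $q'=\lceil q/10\rceil$ vertices, at mutual distances greater than $2r$, whose paths to their roots all reach distance $r$. There are at most $\binom N{q'}\le e^k$ choices for these vertices. Fix one, and condition on the union $\Gamma$ of their paths to $\dagger$.

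Put $b=\lfloor r/K^{25}\rfloor$. There are $\Omega(q'K^{25})$ disjoint balls of radius $2b$ centered on $\Gamma$. In one ball, count the vertices within distance $b$ of the center that $F$ joins to $\Gamma$ inside the ball. Given the edges not meeting the ball, (F1) shows that this count dominates its value when $\Gamma$, $\dagger$ and the exterior of the ball are identified. In that graph a vertex is counted if its walk hits $\Gamma$ before leaving the ball or being killed. Planar random walk hits the center before leaving with probability $\Omega(1/\log b)$ \cite{LL}; at the boundary of $G$, use reflection. Killing has probability $O(b^2/m)$. So the count has mean $\Omega(b^2/\lambda)$, and it is $\Omega(b^2/\lambda)$ with conditional probability $\Omega(1/\lambda)$.

By Chernoff's bound, except with probability $\exp(-\Omega(Kk/\lambda))$, the trees meeting $\Gamma$ contain
\[
\Omega(q'K^{25}b^2/\lambda^2)=\Omega(N/K^{49}\lambda^2)
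\]
vertices. This is impossible, since $W$ has at most $2\lambda N/K^{50}$ vertices.
\end{proof}

\section{The product structure}\label{s.product}

In this section $n\ge K^{11}\ell$, so that $k\ge K^{22}$. We assume that all labels are multiples of $\lambda^{-2}$, and we set
\[
R=K^{10}\ell,\qquad h=K^9\ell,\qquad \xi=K^{-1/2},\qquad\eta=K^{-1/8}.
\]

\subsection{Cells and patterns}
Tile the plane by open $\ell_1$-balls of radius $R+5h$ with lattice centers. The \emph{cells} are those contained in $G$. There are $M=\Theta(k/K^{20})$ of them, and they cover all but $O(N/K)$ vertices. If $W$ is thin, only $O(M/K)$ cells meet $W$, and $|W|\lesssim k/K$.

In cell $i$, let $\rho$ be the $\ell_1$-distance to the center. A \emph{ring} is a level set of $\rho$. The \emph{moat} is $X_i=\{|\rho-R|\le\ell\}$, the \emph{core} is $Q_i=\{\rho<R-\ell\}$, and $G_i$ is the graph induced on $\{\rho\le R\}$.

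\begin{lemma}\label{l.decouple}
Let $H\subseteq G$ contain the moat $X$ and all its edges. Let $\mathcal B$ be the set of edges between the rings $R$ and $R+1$. If $f\ge0$ does not depend on the edges of $\hat X$, then $\E_Hf$ and $\E_{H-\mathcal B}f$ agree within a factor $\exp(\lambda^{O(1)}K^{10})$.
\end{lemma}
\begin{proof}
The measure $\Pr_{H-\mathcal B}$ is $\Pr_H$ conditioned to avoid $\mathcal B$. Let $S$ be the union of the two extreme rings of $X$. By (F1), given the edges outside $\hat X$, the probability of avoiding $\mathcal B$ lies between its value $p_0$ in $\hat X$ and its value $p_1$ when $S$ is identified with $\dagger$. So it suffices to bound $p_1/p_0$.

With $L=\Delta_X+1/m$ and $L'=\Delta_{X-\mathcal B}+1/m$, we have $p_0=\det L'/\det L$. The probability $p_1$ is the same ratio with the rows and columns in $S$ removed. Remove them one at a time, in an order $v_1,v_2,\dots$. Cramer's rule gives $p_1/p_0=\prod_ia_i'/a_i$, where $a_i\geq1$ is the expected number of visits to $v_i$ by the walk on $X$ started at $v_i$ and stopped on $\{v_1,\dots,v_{i-1}\}$, and $a_i'$ is the same for $X-\mathcal B$.

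The two walks agree until they reach ring $R$ or $R+1$. The conductance from $S$ to these rings is $O(K^{10})$, and $X-\mathcal B$ contains an octant at each vertex of $S$. In the order of Lemma \ref{l.order}, (F2) gives $a_i'\le a_i+O(\lambda q_i)$. Hence $\log(p_1/p_0)=O(\lambda^3K^{10})$.
\end{proof}

Let $I$ be a set of cells that avoid $W$, and $H=G-\bigcup W$. The \emph{surround} $Q_\out$ is what remains of $H$ after removing the moats and cores of $I$. The surround and these cores are called \emph{zones}. The \emph{pattern} on a zone $Q$ is the set of tree edges, including edges to $\dagger$, with an endpoint in $Q$. A component of $F[Q]$ is \emph{closed} if it is a whole tree of $F$, and \emph{open} otherwise. The pattern determines which is the case.

\begin{definition}\label{d.good}
The pattern on a zone $Q$ is \emph{good} if the following hold.
\begin{enumerate}[(i)]
\item Every component of $F[Q]$ has population at most $(1+\delta)P$, and the closed components are districts.
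\item For each cell of $I$, we have $\sum Y(B)^2\le K^{21}$, summing over the base boxes with $B^+\subseteq Q\cap\{h\le|\rho-R|\le4h\}$.
\item For a core, the open components together have at most $K^{16}m$ vertices and $K^{16}$ roots. For the surround, they have at most $k/K$ roots.
\end{enumerate}
\end{definition}

For a good pattern on $Q_i$, let $\psi_i$ be the product of $w(T)$ over the closed components. For other patterns let $\psi_i=0$. Define $\psi_\out$ in the same way. Let $d_i$ and $\omega_i$ be the number and total label of the closed components in $Q_i$. On good patterns $d_i\le\lambda^2K^{20}$, so $\psi_i\le\exp(\lambda^{O(1)}K^{20})$.

To each cell we attach the table
\begin{equation}\label{e.table}
z_i(d,u)=\E_{G_i}[\psi_i\,;\ d_i=d,\ \omega_i=u]+e^{-K^{20}/\xi},
\end{equation}
indexed by integers $0\le d\le\lambda^2K^{20}$ and multiples $u\in[0,d]$ of $\lambda^{-2}$. The added constant will allow us to ignore a few cells. Let
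\[
z(t)=\sum\prod_{i=1}^Mz_i(d^{(i)},u^{(i)}),
\]
where the sum is over all choices with $(1-\xi)k\le\sum d^{(i)}\le k$ and $\sum u^{(i)}\le t$. The point of the next result is that $z$ is a convolution which does not depend on $W$.

\begin{proposition}\label{p.product}
For every thin $W$ there is a number $\Gamma_W$ such that, with $E_W=e^{-\lambda^{11}k}\Phi_W$, we have for all $t$ that
\begin{align}
Z_W(t)&\le e^{\eta k}\,\Gamma_Wz(t)+E_W,\label{e.U}\\
\Gamma_Wz(t)&\le e^{\eta k}\big(Z_W(t+\eta k)+E_W\big).\label{e.L}
\end{align}
\end{proposition}

Inequality \eqref{e.L} rests on the following lemma, which we prove in Section \ref{s.repair}.

\begin{lemma}[Repair]\label{l.repair}
Let $W$ be thin. Let $I'\subseteq I$ be sets of cells avoiding $W$, where $I'$ omits $\lesssim\xi M$ cells. Let $F$ be a regular rooted forest of $H$ with good patterns on the surround of $I$ and on the cores of $I'$. Suppose that $0\le k-\sum_{i\in I'}d_i\lesssim\xi k$, and that $F$ has $\lesssim\xi k$ trees besides those closed in these cores. Then some forest $F'$ of $H$ completes $W$ to a plan and differs from $F$ in at most $K^{-1/7}k$ grid edges.
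\end{lemma}

\begin{proof}[Proof of Proposition \ref{p.product}]
Put $\Gamma_W=\Phi_W\max_I\E\psi_\out$. The maximum is over sets $I$ of cells that avoid $W$ and omit at most $\xi M$ cells, and the expectation is for the forest of $H-\bigcup_{i\in I}G_i$. Applying Lemma \ref{l.decouple} to each moat of $I$ in turn makes the patterns on the zones independent. The total cost is a factor $\exp(\lambda^{O(1)}k/K^{10})$.

\emph{Proof of \eqref{e.U}.} Irregular forests contribute at most $E_W$ to \eqref{e.dict}. Let $F$ be regular and complete $W$ to a plan. The moats of the cells avoiding $W$ can be covered by $\lesssim k/K^{10}$ requests of radius $g$. So by Lemma \ref{l.cut}, the number $x$ of trees meeting these moats is $\lesssim k/K^5$. Also, $\sum Y(B)^2\lesssim k$ over all base boxes.

Let $I$ consist of the cells avoiding $W$ that satisfy (ii) on both sides of the moat and (iii) in the core. By Markov's inequality, $I$ omits $\lesssim M/K$ cells. All patterns on the zones of $I$ are good. The surround has $\lesssim N/K$ vertices, so $(1-\xi)k\le\sum_Id_i\le k$. Moreover,
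\[
\sum_{i\in I}\omega_i\le t,\qquad\prod_{T\in F}w(T)\le(2\lambda)^x\psi_\out\prod_{i\in I}\psi_i.
\]
Now sum over the at most $2^M$ choices of $I$ and decouple. In each omitted cell insert the entry $z_i(0,0)\ge e^{-K^{20}/\xi}$, at a total cost of $\exp(\lambda^{O(1)}\xi k)$. This gives \eqref{e.U}.

\emph{Proof of \eqref{e.L}.} Let $I$ attain the maximum defining $\Gamma_W$. Expanding \eqref{e.table} writes $z(t)$ as a sum of at most $e^{\xi k}$ terms. Each term specifies the pairs $(d^{(i)},u^{(i)})$ and the set $I_1$ of cells where the expectation, rather than the constant, is used. Take the largest term. If $I_1$ omits $\theta M$ cells, the term is at most $\exp(\lambda^{O(1)}k-\Omega(\theta k/\xi))$. Since $\Gamma_W\le(2\lambda)^{2k}\Phi_W$, either $\Gamma_Wz(t)\le E_W$ and we are done, or $\theta\lesssim\xi$.

In the latter case put $I'=I\cap I_1$. Dropping the factors outside $I'$ and decoupling, we get
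\begin{equation}\label{e.mid}
\Gamma_Wz(t)\le e^{\lambda^{O(1)}\xi k}\,\Phi_W\,\E_H\Big[\psi_\out\prod_{i\in I'}\psi_i\,;\ d_i=d^{(i)},\ \omega_i=u^{(i)}\text{ for }i\in I'\Big].
\end{equation}
Here $0\le k-\sum_{I'}d^{(i)}\lesssim\xi k$ and $\sum_{I'}u^{(i)}\le t$.

The vertices of $H$ outside the surround and the cores of $I'$ form a set of size $\lesssim\xi N$, which contains an octant at each of its vertices. By (F1) and (F2), given the patterns in \eqref{e.mid}, this set has $\lesssim\xi k$ roots with probability at least $1/2$. We restrict to this event at the cost of a factor $2$. We restrict to regular forests at the cost of adding $E_W$ to $\Phi_W\E_H[\cdots]$. By (iii), and because the surround has $\lesssim\xi N$ vertices, the forests that remain satisfy the hypotheses of Lemma \ref{l.repair}.

Sum over the rootings of one such forest. A tree closed in the surround or in a core of $I'$ contributes at most $e^{-J(T)}$. The $y\lesssim\xi k$ other trees contribute at most $\prod|T|/m\le(k/y)^y\le e^{\lambda^{O(1)}\xi k}$.

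Now pass to $F'$. All but $O(K^{-1/7}k)$ districts of the new plan are trees of $F$ closed in cores of $I'$. So the plan has label at most $t+\eta k$, and the total score of $F'$ exceeds that of the closed trees by $O(\lambda K^{-1/7}k)$ at most. By \eqref{e.count}, each $F'$ arises from at most $\exp(3\lambda K^{-1/7}k)$ unrooted forests. This proves \eqref{e.L}.
\end{proof}

\subsection{Proof of the Repair Lemma}\label{s.repair}
We clear a gap around each moat. Every fragment of a district that is cut off at the edge of a gap then receives its own chain of beads, from which it draws the population it lacks. A few cells are cleared completely, in order to correct the number of districts.

\smallskip
\noindent\textbf{Step 1: Choosing the gaps.}
For a district $D$ write $\beta(D)=\pop(D)-P$. For $i\in I'$ let $\beta_i$ be the sum of $\beta(T)$ over the trees closed in $Q_i$. By (iii), these trees together cover all but $\lesssim\xi N$ vertices, and by hypothesis their number is close to $k$. Hence $|\sum_{I'}\beta_i|\lesssim\xi kP$. Also $|\beta_i|\lesssim kP/K^2$ for each $i$.

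Select $\lceil K^{-1/3}M\rceil$ cells of $I'$ one at a time, choosing whenever possible a cell whose $\beta_i$ has sign opposite to the running sum. The running sum stays within $\max|\beta_i|+|\sum_{I'}\beta_i|$ of zero. Call the unselected cells of $I'$ \emph{kept}, and all other cells of $I$ \emph{cleared}. There are $\Theta(K^{-1/3}M)$ cleared cells, and
\begin{equation}\label{e.balance}
\Big|\sum_{i\text{ kept}}\beta_i\Big|\lesssim\xi kP.
\end{equation}

Cover $\{|\rho-R|\le3h\}$ in kept cells, and $\{\rho\le R+3h\}$ in cleared cells, by requests of radius $g$. These number $\lesssim k/K$ and $\lesssim K^{-1/3}k$ respectively. Meet them as in Lemma \ref{l.cut}. Call the deleted edges \emph{base cuts} and the resulting shards \emph{base shards}.

By (ii), in each cell of $I$ one of the $K^9$ rings $R+2h+j\ell$, $0\le j<K^9$, satisfies
\begin{equation}\label{e.ring}
\sum_{\text{base }B\text{ within distance }10s\text{ of the ring}}Y(B)^2\le K^{12}.
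\end{equation}
Choose such a ring. In kept cells, choose likewise one of the rings $R-2h-j\ell$. From now on ``ring'' means a chosen ring. The \emph{gap} of a kept cell is the region strictly between its two rings, and the gap of a cleared cell is the region strictly inside its ring. The \emph{height} of a gap vertex is its difference in $\rho$ from the nearest ring.

\smallskip
\noindent\textbf{Step 2: Tips.}
Re-root each tree of $F$ that meets a ring at a ring vertex, and call this root a \emph{tip}. Direct all edges towards the roots. For each base cut, the first ring vertex on the directed path from its head, if there is one, is also called a tip.

We charge each tip to a base cut incident to its base shard. For a tip of the second kind, use the last base cut on the path leading to it; this cut determines the tip. For a root, use any incident base cut. One exists because by (i) the tree either is a district or reaches a moat. Each base cut is charged at most twice. So the number of tips among $s$ consecutive ring vertices is at most twice the sum of $Y(B)$ over $O(1)$ nearby base boxes. By \eqref{e.ring} this is $O(K^6)$.

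We can therefore divide each ring into \emph{arcs} of length between $s$ and $5s$ whose ends are at distance at least $K^7$ from all tips. Add a tip in the middle of any arc that has none. If $j$ denotes the number of tips of an arc, then on each ring
\begin{equation}\label{e.tips}
\max j=O(K^6),\qquad\sum j^2=O(K^{12}),\qquad\sum j^3=O(K^{18}).
\end{equation}

\smallskip
\noindent\textbf{Step 3: Wires.}
Near a ring, describe a point by its height and by the position $\theta$ of its radial projection onto the ring, with consecutive ring vertices one unit apart. At heights up to $2h$, these coordinates distort distances by a bounded factor. Fix an arc with $j$ tips, and let $a$ be a large absolute constant. From each tip we run a wire into the gap, starting at height $1$. It has three parts.

\emph{First part.} By symmetry, assume the arc is in the upper half of the cell, far from the left and right corners. There a vertex is determined by its abscissa and its height. A vertical step changes the height by one, and the abscissa can be changed by one at height $y$ by passing through a vertex of height $y+1$. Let the tips have abscissae $x_1<\dots<x_j$. Wire $i$ goes vertically to height $2(j-i)+1$, moves to abscissa $x_i+ai$, and continues vertically to height $y_0=2j+a$. These paths are disjoint and have length $O(j)$. Their ends have $\theta$-values at least $a/2$ apart, and at least $K^7/2$ from the ends of the arc.

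\emph{Second part.} In the coordinates $(\theta,\text{height})$, wire $i$ follows a straight segment to height $y_0+s$. It arrives above the $i$-th of $j$ points dividing the arc into equal parts.

\emph{Third part.} It then runs radially for a further height $\lambda^7js$, which keeps it below height $h$.

At height $y_0+y$, these curves are separated in $\theta$ from each other, and from the ends of the arc, by $\Omega(a+\min(y,s)/j)$. Replace them by lattice walks within distance $O(1)$. For $a$ large the wires are disjoint, and a wire vertex at height $y_0+y$ is at distance $\Omega(1+\min(y,s)/j)$ from the ring and from all other wires.

The \emph{tube} of a wire is the neighborhood of its third part whose radius is a small constant times $s/j$. It has $\Omega(\lambda^7s^2)\ge100P/\delta$ vertices. Prolong wire $\lceil j/2\rceil$ of each arc radially to height $h$. The prolonged part is at distance $\Omega(s)$ from the wires of other arcs. Finally, in each gap add one wire that spirals, with spacing $s$, through the region of height at least $h+s$.

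We now make further requests along the wires from the tips. On each wire we use
\begin{itemize}
\item $O(j)$ requests of radius $1$ on the first part;
\item $O(j\log s)$ requests on the second part, of radius a small constant times $1+y/j$ (but at least $1$) at height $y_0+y$;
\item $O(\lambda^7j^2)$ requests covering the tube, of radius a small constant times $s/j$.
\end{itemize}
By \eqref{e.tips} these number $\lesssim K^{18}M\lesssim k/K^2$. Once they are met, no shard meets two wires, where each tube counts as part of its wire. No shard meets both a wire and a ring. For the prolonged parts and the spirals, the base cuts already ensure this if $c_0$ is small. By Lemma \ref{l.cut}, applied with the original roots, the total number of deleted edges is $\lesssim K^{-1/6}k$.

\smallskip
\noindent\textbf{Step 4: What remains of the forest.}
Let $A$ be the union of the shards that meet a wire, a tube, or a gap vertex of height at least $s$. Then $A$ lies in the gaps, and it contains the moats of $I$ and the cores of the cleared cells. So each component of $F-A$ is a union of shards and lies in a single zone with a good pattern. By (i), its population is at most $(1+\delta)P$. Since every arc has a wire reaching height $s$, every connected subset of a gap that avoids $A$ has diameter $O(s)$.

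A component of $F-A$ containing a tip is a \emph{seed}. A component that meets no gap or ring is a whole tree of $F$, and so is a district by (i). We claim that \emph{every other component $T$ has diameter $O(s)$ and is adjacent to $A$.}

Let $u$ be the top of $T$. If $u$ is not a root, its parent is in $A$. If it is a root, then it is not a tip, so its tree meets no ring and lies in a gap. In both cases $u$ is in a gap or on a ring.

Take $v\in T$ and follow the directed path from $v$ to $u$. If the path has no base cut, it lies in the base shard of $u$. Otherwise, the part after the first base cut contains no ring vertex, because the first such vertex would be a tip. That part therefore lies in the gap and avoids $A$, so it has diameter $O(s)$. The part before the cut lies in a base shard with a vertex in the gap or on a ring, so it too has diameter $O(s)$.

Thus $T$ has diameter $O(s)$. If it were not adjacent to $A$, it would be closed and hence a district, which is impossible. This proves the claim.

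\smallskip
\noindent\textbf{Step 5: Forming districts.}
Form the chain of each wire. Use Observation \ref{o.attach} first to add the shards meeting its tube, and then to distribute the remaining shards of $A$. The latter is possible because every gap vertex of height at least $s$ is joined to a wire by a path of diameter $O(s)$ at heights at least $s$. Then give each small component from Step 4 to an adjacent bead.

The chain of a wire from a tip contains its tube, and its first bead is adjacent to the tip. The chain of a spiral contains all vertices of its gap of height at least $3h/2$. So every chain has population at least $100P/\delta$, and the spiral of a cleared cell has population at least $R^2$.

A seed of population at least $(1-\delta)P$ is a district already. Any other seed picks one of its tips and takes beads from the start of that tip's chain until its population first reaches $(1-\delta)P$. It is then a district, and the chain still has population at least $50P/\delta$. By Observation \ref{o.chain}, we can now cut every chain into districts. We do so for all chains except the spirals of the cleared cells.

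Let $\mathcal D$ be the family of all districts obtained so far, including $W$. It differs in only $\lesssim\xi k$ members from the family of trees closed in kept cores, for the following reasons.
\begin{itemize}
\item A tree closed in a kept core is lost only if it meets a gap or ring. It then contains one of the $\lesssim\xi k$ base cuts made in kept cells.
\item The family $W$ and the trees closed in the surround number $\lesssim\xi k$.
\item There are $O(K^{12}M)$ seeds, and the chains used so far cover $O(RhM)=O(N/K)$ vertices.
\end{itemize}
So \eqref{e.balance} gives $|\sum_{D\in\mathcal D}\beta(D)|\lesssim\xi kP$.

The remaining spirals have total population $\Pi=\Omega(K^{-1/3}N)$. They must supply
\[
k-|\mathcal D|=\frac\Pi P+\frac1P\sum_{D\in\mathcal D}\beta(D)
\]
districts. By Observation \ref{o.chain}, a spiral of population $\Pi_i$ can supply any whole number of districts within $\delta\Pi_i/4P$ of $\Pi_i/P$. Together they can supply any whole number within $\delta\Pi/4P-M$ of $\Pi/P$. This suffices, since $K^{-1/3}$ exceeds $\xi$ by a power of $K$.

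We have built a plan containing $W$ in which every other district is a connected union of shards. Extend the shards to a spanning tree of each such district, obtaining $F'$. We deleted $\lesssim K^{-1/6}k$ edges, and the numbers of trees in $F$ and $F'$ differ by $\lesssim\xi k$. Hence the two forests differ in at most $K^{-1/7}k$ edges. \qed

\section{Global significance from local information}\label{s.global}

Round each label down to a multiple of $\lambda^{-2}$. This changes $\omega(\sigma)$ by at most $k/\lambda^2$, which we absorb into the shift $k/\lambda$.

Suppose that $n\ge K^{11}\ell$ and that $W$ is thin and viable. Then $E_W\le e^{-\lambda^{10}k}Z_W$. Taking $t=k$ in Proposition \ref{p.product} shows that $Z_W$ and $\Gamma_Wz(k)$ agree within a factor $2e^{\eta k}$. Dividing, and writing $f(t)=z(t)/z(k)$, we obtain
\begin{equation}\label{e.final}
\begin{aligned}
\pi_W(\omega\le t)&\le e^{3\eta k}f(t)+e^{-\lambda^{10}k},\\
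f(t)&\le e^{3\eta k}\big(\pi_W(\omega\le t+\eta k)+e^{-\lambda^{10}k}\big).
\end{aligned}
\end{equation}
The unknown number $\Gamma_W$ has cancelled.

\begin{proof}[Proof of Theorem \ref{t.freeze}]
Outside the exceptional set of Lemma \ref{l.typical}, $W$ is thin and viable. If $n<K^{11}\ell$, a thin family is empty and there is nothing to prove. Otherwise \eqref{e.final} holds both for $W$ and for the empty family, with the same $f$. Combining the two gives the theorem, since $\eta\le\lambda^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.test}]
The frozen family $W$ covers the marked lines. So a plan contains $W$ exactly when $W$ is its own frozen family. Thus $p_{\rm loc}$ is the exact $p$-value conditional on the frozen family, and is valid. By Lemma \ref{l.typical}(c), outside the same exceptional set as before we have $|W|\le k/\lambda^C$. Theorem \ref{t.freeze} now gives both inequalities.
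\end{proof}

\begin{proof}[Proof of Theorem \ref{t.alg}]
Suppose first that $n\ge K^{11}\ell$. Wilson's algorithm samples the forest of $G_i$ in expected time $e^{O(\lambda)}$. We have $\psi_i\le e^{K^{21}}$, and every entry of \eqref{e.table} is at least $e^{-K^{21}}$. By Hoeffding's inequality, $e^{K^{22}}\log(k/\alpha)$ samples per cell give all entries within a factor $2$, with probability at least $1-\alpha$.

Convolve the estimated tables, keeping track of the $O(\lambda^2k^2)$ possible values of $(\sum d^{(i)},\sum u^{(i)})$. This gives a function $\hat f$ within a factor $4^M\le e^{\eta k}$ of $f$. Output
\[
\hat p(t)=e^{4\eta k}\hat f(t)+e^{-\lambda^{10}k}.
\]
Both bounds follow from \eqref{e.final} with $W$ empty.

If $n<K^{11}\ell$, then $k\le2K^{22}$ and we use \eqref{e.dict} directly. With $e^{O(\lambda^{10}k)}\log(1/\alpha)$ samples from $\Pr_G$, we estimate $Z_\emptyset(t)/\Phi(G)$ within $e^{-\lambda^{10}k}$ for all $t$. By Lemma \ref{l.lower} this determines $\pi(\omega\le t)$ within $e^{-\lambda k}/2$. Output the estimate plus $e^{-\lambda k}/2$.
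\end{proof}

\section{Towards sharper local-to-global theorems}

These results are asymptotic, and the constant $C$ is far too large for them to give numerical bounds for a real state. They concern $p$-values that are exponentially small in $k$. They do not show that any chain mixes, and they do not give a sampler that is accurate in total variation.

Three extensions seem especially worthwhile. The first is to make Theorem \ref{t.alg} polynomial in $m$ as well as in $k$. One obstacle is the factor of order $\log m$ paid in the exponent of \eqref{e.count} for each changed edge. The second is to treat exact balance, and planar graphs other than the grid. Lemmas \ref{l.order}, \ref{l.excess} and \ref{l.decouple} rest mainly on resistance and conductance bounds, but our wires use the lattice. The third is to decide whether the single-vertex and two-district moves used in practice have the same power as the Local Cluster Test.

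\end{document}
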